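\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theoremnonum}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\keyw}[1]{\emph{#1}}
\newcommand{\dd}{\underline{d}}
\newcommand{\uq}{\widetilde{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Tree modules and counting polynomials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, once $g$ exceeds an absolute constant, the number of $d$-dimensional tree modules for the $g$-loop quiver $S_g$ is at least the value $A_{S_g}(d,1)$ of Kac's counting polynomial, for every $d$. Equality holds exactly when $d\le 5$, and for $d\geq 6$ the logarithm of the ratio has order $d/g$. The inequality extends to all quivers whose arrow multiplicities are large and of comparable size. This answers a question of Kinser affirmatively for almost every quiver on a given vertex set.
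\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to compare, in all dimensions at once, two numbers attached to a quiver $Q$ and a dimension vector $\dd$. The first is the number $TM_Q(\dd)$ of isomorphism classes of tree modules. The second is the value at $q=1$ of the polynomial $A_Q(\dd,q)$ which counts absolutely indecomposable representations over $\FF_q$. Both are recalled in the next section.

For the quiver $S_g$ with one vertex and $g$ loops, Kinser \cite{Kin}, building on work of Helleloid and Rodriguez-Villegas \cite{HRV}, proved that for fixed $d$ the two numbers are polynomials in $g$ with the same leading term. He also computed them for $d\le 6$, and asked whether
\begin{equation}\label{eq:question}
TM_Q(\dd)\geq A_Q(\dd,1)
\end{equation}
holds for all $Q$ and $\dd$. He verified this for affine quivers and, using Ringel's theorem \cite{Rin}, for real Schur roots. Franzen and Weist \cite{FW} later expressed $A_Q(\dd,1)$ as a sum over the universal cover of $Q$, and deduced that \eqref{eq:question} is an equality when all roots lying over $\dd$ are exceptional. Further evidence comes from the normal forms of Kinser and Weist \cite{KW}. To our knowledge, \eqref{eq:question} has not been established in all dimensions for any wild quiver.

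Let $m_{ij}$ be the number of arrows joining the vertices $i$ and $j$, in either direction, with loops counted twice. We call $Q$ \keyw{$(m,R)$-dense} if $m\le m_{ij}\le Rm$ for all $i,j$, including $i=j$. For example, $S_g$ is $(2g,1)$-dense. Write $|\dd|=\sum_i d_i$.

\begin{theoremnonum}
For each $R\geq 1$ there are constants $m_0,c>0$ such that every $(m,R)$-dense quiver $Q$ with $m\geq m_0$ satisfies \eqref{eq:question} for all $\dd$. Equality holds if and only if $|\dd|\le5$ or all $d_i\le 1$. For $|\dd|\geq 6$ we have
\[
\exp\left(\frac{c}{m}\sum_{i}\frac{d_i(d_i-1)}{|\dd|}\right)\ \le\ \frac{TM_Q(\dd)}{A_Q(\dd,1)}\ \le\ \left(\frac{m}{m-2}\right)^{|\dd|-1}.
\]
\end{theoremnonum}

The constants do not depend on $\dd$, on the number of vertices, or on the ground field. Thus Kinser's question has a positive answer for $S_g$ for all but finitely many $g$. Moreover, his theorem says that $TM_{S_g}(d)/A_{S_g}(d,1)\to1$ as $g\to\infty$ with $d$ fixed, and we find the exact range in which this persists: it holds if and only if $d/g\to0$. Our $m_0$ is effective but very large, and we do not settle \eqref{eq:question} for small $g\geq 2$.

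The proof starts from Kinser's observation that the minimal imaginary root of $\widetilde{D}_4$ has six tree modules, while its counting polynomial $q+4$ takes the value five. On the universal cover, we count tree modules only for dimension vectors with entries at most $2$ and no two adjacent entries equal to $2$. We then show that half of the $\widetilde{D}_4$ surplus makes up for everything that was left out. The necessary upper bounds for counting polynomials come from Kirwan surjectivity for quiver varieties \cite{MN}.

In the last section we compute the leading term of $TM_{S_g}(d)-A_{S_g}(d,1)$ for every $d\geq6$, prove \eqref{eq:question} for an arbitrary quiver when all $d_i\le2$, and pose two questions.

\section{Background}

\subsection{Tree modules}
Fix an arbitrary field $K$. All representations are finite dimensional, and $Q_0$ denotes the vertex set of $Q$. Let $T$ be a finite quiver whose underlying graph is a tree, and let $T\to Q$ be a morphism of quivers. Place a copy of $K$ at each vertex of $T$ and the identity on each arrow, and push this representation forward to $Q$. If the result is indecomposable, it is a \keyw{tree module}, with \keyw{structure quiver} $T$. Equivalently, a tree module is an indecomposable of dimension vector $\dd$ whose matrices, in some basis, have exactly $|\dd|-1$ nonzero entries \cite{Rin}. These entries are the arrows of $T$, and they can be rescaled to $1$.

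\subsection{Counting polynomials}\label{sect:countpoly}
Kac \cite{Kac} showed that the number $A_Q(\dd,q)$ of isomorphism classes of absolutely indecomposable $\FF_q$-representations of dimension vector $\dd$ is a polynomial in $q$, independent of the orientation of $Q$. Its coefficients are nonnegative by a theorem of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}.

Let $\Gamma$ be a finite quiver without loops, $\beta$ a dimension vector, and $v$ a vertex. We abbreviate $a(\beta)=A_\Gamma(\beta,1)$ and $t(\beta)=TM_\Gamma(\beta)$. We write $\beta^v$ for the dimension vector obtained by joining a new vertex of dimension $1$ to $v$ by one arrow. Then
\begin{equation}\label{eq:framing}
a(\beta)\le a(\beta^v)\qquad\text{whenever }\beta_v>0 .
\end{equation}
For $\beta_v=1$ the two sides are equal. For $\beta_v\geq2$ we use the symmetric function $\mathbb{H}$ attached to $\Gamma$ in \cite[Theorem 1.4 and \S2]{HLRV}. Its Schur coefficients lie in $\mathbb{Z}_{\geq0}[q]$, and for a multipartition $\mu$ of $\beta$, the pairing $\langle\mathbb{H},h_\mu\rangle$ is the counting polynomial of $\Gamma$ with legs prescribed by $\mu$. One-part partitions give $\beta$, and changing the partition at $v$ to $(\beta_v-1,1)$ gives $\beta^v$. So \eqref{eq:framing} follows from $h_{(r)}=s_{(r)}$ and $h_{(r-1,1)}=s_{(r)}+s_{(r-1,1)}$.

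We also need Nakajima's quiver variety $\MM(\beta,\omega)$, for a framing vector $\omega\neq0$. It parametrizes complex representations $V$ of the double of $\Gamma$, of dimension vector $\beta$, together with graded maps $\iota\colon\C^\omega\to V$ and $\jmath\colon V\to\C^\omega$, such that the moment map vanishes and the image of $\iota$ generates $V$. Let $\LL(\beta,\omega)$ be the closed subvariety on which $\jmath=0$ and $V$ is nilpotent. On this subvariety, the moment map condition says that $V$ is a module over the preprojective algebra. We use the following results, where cohomology has complex coefficients and $\one_v$ is the unit vector at $v$.
\begin{itemize}
\item[(V1)] The ring $H^*(\MM(\beta,\omega))$ is generated by the Chern classes of the tautological bundles $V_p$, $p\in\Gamma_0$ \cite[Theorem 1.2]{MN}. In particular, its dimension is the Euler characteristic $\chi(\MM(\beta,\omega))$.
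\item[(V2)] Restriction $H^*(\MM(\beta,\omega))\to H^*(\LL(\beta,\omega))$ is an isomorphism \cite[\S5]{Nak94}.
\item[(V3)] There is a $\C^*$-action on $\MM(\beta,\omega'+\omega'')$ whose fixed locus is the disjoint union of the varieties $\MM(\beta',\omega')\times\MM(\beta'',\omega'')$ with $\beta'+\beta''=\beta$ \cite[\S3]{Nak01}.
\item[(V4)] We have $\chi(\MM(\beta,\one_v))=a(\beta^v)$. This is \cite[(1.1)]{CBVdB} for the indivisible vector $\beta^v$.
\end{itemize}

\subsection{Counting on the universal cover}
Let $Q$ be connected, with universal cover $\pi\colon\uq\to Q$. Thus $\uq$ is a tree in which a vertex over $i$ has $m_{ij}$ neighbors over $j$. We write $p\sim v$ for adjacency. The deck group $G$ is free, and acts simply transitively on each fiber of $\pi$.

A \keyw{shape} is a nonzero dimension vector $\beta$ for $\uq$ with finite connected support. It is \keyw{thin} if all its entries are at most $1$. We regard a shape as a dimension vector for its support, so that $a(\beta)$ and $t(\beta)$ are defined. Since $G$ is torsion free, it acts freely on shapes.

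Take variables $x_i$ for $i\in Q_0$. Put $x_p=x_{\pi(p)}$ for $p\in\uq_0$, and $x^\beta=\prod_p x_p^{\beta_p}$. For a $G$-invariant function $w$ on shapes, let
\[
F^w=\sum_{\beta\bmod G}w(\beta)\,x^\beta .
\]
Then
\begin{equation}\label{eq:cover}
F^t=\sum_{\dd\ne0}TM_Q(\dd)\,x^{\dd}\qquad\text{and}\qquad F^a=\sum_{\dd\neq0}A_Q(\dd,1)\,x^{\dd}.
\end{equation}
The second identity is the theorem of Franzen and Weist \cite[Corollary 1.2]{FW}. The first is proved in \cite[\S3]{Kin} for $S_g$, and the argument applies to any $Q$. Indeed, every structure quiver lifts to $\uq$. Since $G$ is torsion free, $\pi_*$ preserves and reflects indecomposability, and it identifies two indecomposables exactly when they are $G$-translates.

Finally, put $\theta_j=x_j\,\partial/\partial x_j$. For any fixed vertex $v$ over $j$ we have
\begin{equation}\label{eq:rooted}
\theta_jF^w=\sum_{\beta}\beta_v\,w(\beta)\,x^\beta ,
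\end{equation}
where the sum now runs over all shapes.

\section{Comparing the Two Counts}

For power series with real coefficients, $f\preceq h$ means that each coefficient of $f$ is at most the corresponding coefficient of $h$. We write $f_{\dd}$ for the coefficient of $x^{\dd}$, and $f_{\geq k}$ for the sum of the terms of total degree at least $k$.

\subsection{Dimension vectors on trees}
We begin with three elementary lemmas. Note that $a(\beta)=t(\beta)=1$ for a thin shape.

\begin{lemma}\label{lem:glue}
Let a tree quiver be the union of two subtrees meeting in a single vertex $o$. Let $\beta$ be a dimension vector with $\beta_o=1$ and with restrictions $\beta',\beta''$ to the subtrees. Then $a(\beta)=a(\beta')a(\beta'')$ and $t(\beta)=t(\beta')t(\beta'')$.
\end{lemma}
\begin{proof}
Isomorphisms on the two subtrees can be rescaled to agree at $o$. So, over any field, isomorphism classes of representations correspond to pairs of isomorphism classes. An idempotent endomorphism of one restriction acts at $o$ by $0$ or $1$, and extends by that scalar over the other subtree. It follows that a representation is indecomposable exactly when both restrictions are. A structure quiver has a single vertex over $o$, so structure quivers can be cut and glued at that vertex.
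\end{proof}

Let $(2;1^n)$ be the dimension vector on a star with $2$ at the center and $1$ at each of $n$ leaves. Put $a_n=a(2;1^n)$ and $t_n=t(2;1^n)$. The case $n=4$ below is in \cite[\S4.1]{Kin}; compare also the subspace quiver example in \cite{KW}.

\begin{lemma}\label{lem:star}
For any orientation, $a_n=t_n=0$ for $n\le2$, and $a_3=t_3=1$. For $n\geq4$,
\[
a_n=(n-3)2^{n-2}+1\ <\ t_n=n2^{n-2}-\binom{n+1}{2}.
\]
In particular, $a_4=5$ and $t_4=6$.
\end{lemma}
\begin{proof}
In an indecomposable, each arrow is nonzero and marks a line in the central plane, namely its image or its kernel. Isomorphism classes of indecomposables thus correspond to $PGL_2$-orbits of $n$-tuples in $\mathbb{P}^1$ with at least three distinct entries. These orbits are free, so for $n\geq 3$ their number over $\FF_q$ is
\[
\frac{(q+1)^{n-1}-1-q(2^{n-1}-1)}{q(q-1)}.
\]
Letting $q\to1$ gives $a_n$.

In a structure quiver, one leaf is joined to both central basis vectors and every other leaf to exactly one. So the tree modules are the configurations with exactly three distinct lines, at least one of which is marked only once. They correspond to partitions of the leaves into three classes, at least one of them a singleton. There are $n(2^{n-2}-1)$ such partitions with a chosen singleton, and for $n\geq4$ exactly $\binom n2$ partitions are counted twice. This gives $t_n$. The difference $t_n-a_n=3\cdot2^{n-2}-1-\binom{n+1}2$ equals $1$ at $n=4$ and increases with $n$.
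\end{proof}

\begin{lemma}\label{lem:small}
If an indecomposable representation of a tree quiver has total dimension at most $5$, then its dimension vector is thin or equal to $(2;1^3)$.
\end{lemma}
\begin{proof}
If it is not thin, its support has at most four vertices, so is of type $A$ or $D_4$. Now apply Gabriel's theorem.
\end{proof}

We now define a function $b$, on dimension vectors with tree support, which will be placed between the two counts. Set
\[
b_4=\tfrac{11}{2},\qquad b_n=a_n\quad(n\neq4),
\]
so that $b_n\le t_n\le 3^n$. If all entries of $\beta$ are at most $2$ and no two adjacent entries equal $2$, put
\[
b(\beta)=\prod_{v:\ \beta_v=2}b_{\deg v},
\]
with degrees taken in the support. Otherwise put $b(\beta)=0$. Like $a$, the function $b$ is independent of orientation and is multiplicative in the sense of Lemma \ref{lem:glue}. Let $\nu(\beta)$ be the number of vertices with $\beta_v=2$ and $\deg v=4$. Lemmas \ref{lem:glue} and \ref{lem:star} give
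\begin{equation}\label{eq:tb}
t(\beta)\geq\left(\tfrac{12}{11}\right)^{\nu(\beta)}b(\beta).
\end{equation}
Our main task is to prove $F^a\preceq F^b$, although $b$ vanishes on many shapes where $a$ does not.

\subsection{An inequality from quiver varieties}
Take a variable $z_p$ for each vertex $p$ of $\uq$, and set
\[
H_v=1+\sum_{\beta:\ \beta_v>0}a(\beta^v)\,z^\beta ,
\]
the sum being over shapes. The following is an inequality version of the functional equation for Euler characteristics of noncommutative Hilbert schemes \cite{Rei}.

\begin{prop}\label{prop:kirwan}
For every vertex $v$ of $\uq$, we have $H_v\preceq1+z_v\prod_{p\sim v}H_p$.
\end{prop}
\begin{proof}
Fix a shape $\beta$ with $\beta_v>0$, and work on a finite subtree containing its support and all neighbors of $v$. Put $\omega=\sum_{p\sim v}\one_p$ and $\LL=\LL(\beta,\one_v)$. By (V1)--(V4), the coefficient of $z^\beta$ on the left is $\dim H^*(\LL)$, and on the right it is $\dim H^*(\MM(\beta-\one_v,\omega))$.

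A point of $\LL$ is a nilpotent module $V$ over the preprojective algebra with a generator $\xi\in V_v$. Let $V'$ be the submodule spanned by the images of $\xi$ under paths of positive length. Nilpotency gives $V=\C\xi\oplus V'$ as vector spaces. Moreover, $V'$ is generated by the images of $\xi$ under the arrows $v\to p$ of the double quiver, and these vectors form a framing of type $\omega$. The spaces $V'$ form a vector bundle on $\LL$, so we obtain a continuous map
\[
\psi\colon\LL\longrightarrow\MM(\beta-\one_v,\omega).
\]
The tautological bundles pull back under $\psi$ to the bundles $V'_p$. These have the same Chern classes as the $V_p$, because $V/V'$ is trivialized by $\xi$. Hence $\psi^*$ is surjective by (V1) and (V2), which gives the inequality.
\end{proof}

\subsection{Generating series}
From now until the end of the proof of Proposition \ref{prop:ab}, $Q$ is $(m,R)$-dense, and $m$ exceeds a constant depending only on $R$. The letter $C$ denotes a positive constant depending only on $R$, which may change from one occurrence to the next.

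Let $w$ be either $a$ or $b$. Choose a vertex $v$ over $j$ and a neighbor $o$ of $v$ over $i$. Define
\[
P_j=\sum_{\beta_v>0}w(\beta^v)\,x^\beta,\qquad
B_{ij}=1+\sum_{\beta_v>0,\ \beta_o=0}w(\beta^v)\,x^\beta,\qquad
Z=m\sum_{j\in Q_0}P_j .
\]
Let $u_j$ and $y_{ij}$ be the parts of $P_j$ and $B_{ij}$, respectively, coming from shapes with $\beta_v=1$. These series do not depend on the choice of $(o,v)$, since any two choices are related by an automorphism of the underlying unoriented tree preserving the fibers of $\pi$. Cutting at $v$ gives
\begin{equation}\label{eq:uy}
u_j=x_j\prod_lB_{jl}^{\,m_{jl}},\qquad y_{ij}=x_j\prod_lB_{jl}^{\,m_{jl}-\delta_{il}} .
\end{equation}
We will freely use the following immediate consequences of the definitions:
\begin{gather*}
x_j\preceq y_{ij}\preceq u_j\preceq P_j,\qquad y_{ij}\preceq B_{ij}-1\preceq P_j,\qquad \sum_jx_j\preceq \frac Zm,\\
\sum_{p\sim v}x_p\preceq\sum_lm_{jl}P_l\preceq RZ,\qquad u_j\preceq x_j\exp(RZ).
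\end{gather*}

Define series $Y_{j,n}$ and $Y_{ij,n}$ by
\[
\sum_nY_{j,n}\lambda^n=\prod_l(1+\lambda y_{jl})^{m_{jl}},\qquad
\sum_nY_{ij,n}\lambda^n=\prod_l(1+\lambda y_{jl})^{m_{jl}-\delta_{il}} .
\]
Call a shape \keyw{crowded at $v$} if $\beta_v\geq3$, or if $\beta_v=2$ and $\beta_p\geq2$ for some $p\sim v$. A shape with $\beta_v=2$ which is not crowded at $v$ can be cut at each neighbor of $v$ in its support. Together with \eqref{eq:rooted}, this gives
\begin{align}
B_{ij}&=1+y_{ij}+x_j^2\sum_nw_{n+1}Y_{ij,n}+E_{ij},\label{eq:B}\\
\theta_jF^w&=u_j+2x_j^2\sum_nw_nY_{j,n}+E_j,\label{eq:F}
\end{align}
where $E_{ij}$ and $E_j$ are the contributions of the shapes crowded at $v$. These vanish when $w=b$.

\subsection{Estimates}
The next two lemmas are proved by a single induction on the degree. The first assumes an inequality up to degree $N$, and the second uses it to extend that inequality to degree $N+1$.

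\begin{lemma}\label{lem:moments}
Let $w=a$, and suppose that $Z^2\preceq4Z$ in degrees at most $N$. Then, for $v\sim v'$ and $0\le k,l\le3$, we have
\[
\sum_{\beta_v>0}\binom{\beta_v}{k}\binom{\beta_{v'}}{l}a(\beta^v)\,x^\beta\ \preceq\ C\,x_v^k\,x_{v'}^l\,(1+Z)
\]
in degrees at most $N$. Neither $C$ nor the required lower bound on $m$ depends on $N$.
\end{lemma}
\begin{proof}
We discard all terms of degree greater than $N$ in the $x_i$. For $f\succeq0$, put
\[
\|f\|=6\inf\{\kappa\geq 0: f\preceq\kappa(1+Z)\}.
\]
This is monotone and subadditive. It is also submultiplicative, because $(1+Z)^2\preceq6(1+Z)$. Since $\|1\|,\|Z\|\le6$, we have $\|\exp(RZ)\|\le L:=6e^{6R}$. For any vertex $p$ and series $f,f_r\succeq0$, we also have
\begin{equation}\label{eq:norms}
\|x_pf\|\le\frac6m\|f\|,\qquad\Big\|\sum_{r\sim p}x_rf_r\Big\|\le6R\max_r\|f_r\| .
\end{equation}
Set $\eta=1/(36RL)$ and $s=\eta/(9L)$, and assume $m\geq36L/\eta$.

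Let $\phi_0$ be the substitution $z_p\mapsto x_p$. Let $\phi_s$ be the same substitution, except that $z_p\mapsto x_p+s$ for $p\in\{v,v'\}$. Let $H^{(n)}_p$ be the polynomial formed by the terms of $H_p$ of degree at most $n$, and put
\[
\Delta_p^{(n)}=(\phi_s-\phi_0)H_p^{(n)},\qquad\sigma_p^{(n)}=\sum_{r\sim p}\Delta_r^{(n)} .
\]
By Proposition \ref{prop:kirwan}, $H_p^{(n+1)}\preceq1+z_p\prod_{r\sim p}H_r^{(n)}$. The linear map $\phi_s-\phi_0$ preserves $\preceq$. The series $h_r=\phi_0H_r^{(n)}$ satisfy $h_r\succeq1$ and $\prod_{r\sim p}h_r\preceq\exp(RZ)$, so
\[
\prod_{r\sim p}\big(h_r+\Delta^{(n)}_r\big)-\prod_{r\sim p}h_r\preceq\exp(RZ)\big(\exp(\sigma_p^{(n)})-1\big).
\]
Consequently
\begin{equation}\label{eq:Delta}
\Delta_p^{(n+1)}\preceq x_p\exp(RZ)\big(\exp(\sigma_p^{(n)})-1\big)+s_p\exp(RZ)\exp(\sigma_p^{(n)}),
\end{equation}
where $s_p=s$ for $p\in\{v,v'\}$ and $s_p=0$ otherwise.

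Let $\rho(p)$ be the distance from $p$ to $\{v,v'\}$. We claim that $\|\sigma_p^{(n)}\|\le\eta^{\rho(p)}$ for all $p$ and $n$. This is clear for $n=0$. If it holds for $n$, then $\|\exp(\sigma_r^{(n)})-1\|\le2\eta^{\rho(r)}$ for every $r$. Now sum \eqref{eq:Delta} over the neighbors of $p$ and use \eqref{eq:norms}. All neighbors but one are at distance $\rho(p)+1$, and together they contribute at most $12RL\eta^{\rho(p)+1}$ to the norm. The remaining neighbor is at distance $\max(\rho(p)-1,0)$, and lies in $\{v,v'\}$ only if $\rho(p)\le1$. It contributes at most $(12L/m+3Ls)\eta^{\rho(p)-1}$. Thus
\[
\|\sigma_p^{(n+1)}\|\le\Big(12RL\eta+\frac{12L}{m\eta}+\frac{3Ls}{\eta}\Big)\eta^{\rho(p)}\le\eta^{\rho(p)},
\]
which proves the claim.

In particular $\Delta_v^{(n)}\preceq\sigma_{v'}^{(n)}\preceq1+Z$, and so $\phi_sH_v^{(n)}\preceq2(1+Z)$. On the other hand, the binomial theorem gives
\[
x_v^k\,x_{v'}^l\,\phi_s(z^\beta)\succeq s^{k+l}\binom{\beta_v}k\binom{\beta_{v'}}lx^\beta .
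\]
Letting $n\to\infty$ proves the lemma with $C=2s^{-6}$.
\end{proof}

\begin{lemma}\label{lem:Z}
For both $w=a$ and $w=b$, and all $i,j\in Q_0$, we have:
\begin{enumerate}
\item[(i)] $Z^2\preceq4Z$;
\item[(ii)] $Z\preceq2m\sum_ly_{jl}$;
\item[(iii)] $Z_{\geq k}\preceq C\,Y_{ij,k}\preceq C\,Y_{j,k}$ for $k=3,4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first record two inequalities which need no induction. By \eqref{eq:uy} we have $u_j=y_{ij}B_{ji}$, so
\begin{equation}\label{eq:Py}
P_j-y_{ij}\preceq(P_j-u_j)+P_iP_j .
\end{equation}
Next, $\sum_ju_j$ counts $G$-orbits of shapes with a marked vertex of dimension $1$, weighted by $w$. Likewise $\sum_{i,j}m_{ij}y_{ij}y_{ji}$ counts those with a marked ordered pair of adjacent vertices of dimension $1$. A forest has no more edges than vertices, so
\[
m^2\sum_{i,j}y_{ij}y_{ji}\preceq m\sum_{i,j}m_{ij}y_{ij}y_{ji}\preceq2m\sum_ju_j\preceq2Z .
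\]
Put $U=\sum_j(P_j-u_j)$. We sum the inequality
\[
P_iP_j\preceq y_{ij}y_{ji}+P_i(P_j-y_{ij})+P_j(P_i-y_{ji})
\]
over $i$ and $j$, multiply by $m^2$, and apply \eqref{eq:Py}. The result is
\begin{equation}\label{eq:boot}
Z^2\preceq2Z+2mZU+\frac2mZ^3 .
\end{equation}

Statement (i) is trivial in degrees at most $1$. Assume it in degrees at most $N$. In those degrees $Z^n\preceq4^{n-1}Z$ for $n\geq 1$, and hence
\begin{equation}\label{eq:exp}
\exp(\kappa Z)\preceq1+e^{4\kappa}Z\qquad(\kappa>0).
\end{equation}
In the same degrees we also have
\begin{equation}\label{eq:fat}
P_j-u_j\preceq Cx_j^2(1+Z).
\end{equation}
For $w=a$ this follows from Lemma \ref{lem:moments} with $(k,l)=(2,0)$. For $w=b$ it follows from
\[
P_j-u_j=x_j^2\sum_nb_{n+1}Y_{j,n}\preceq3x_j^2\exp(3RZ).
\]
Summing over $j$ gives $U\preceq Cm^{-2}Z^2(1+Z)\preceq Cm^{-2}Z$ in degrees at most $N$. Since $Z$ has no constant term, \eqref{eq:boot} now yields $Z^2\preceq2Z+(C/m)Z^2$ in degrees at most $N+1$. Here $C$ is independent of $N$, and we may assume $m\geq2C$. This proves (i). Therefore Lemma \ref{lem:moments}, \eqref{eq:exp} and \eqref{eq:fat} hold in all degrees.

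By \eqref{eq:Py} and (i),
\[
\frac Zm-\sum_ly_{jl}\preceq U+\frac{Z^2}{m^2}\preceq\frac{C}{m^2}Z,
\]
which gives (ii) for large $m$.

From $u_j\preceq x_j\exp(RZ)$, \eqref{eq:exp} and \eqref{eq:fat}, we get $P_j\preceq x_j(1+CZ)$. Hence $Z_{\geq2}\preceq CZ^2$. Since $(Z^k)_{\geq k+1}\preceq kZ^{k-1}Z_{\geq2}$, it follows successively that $Z_{\geq3}\preceq CZ^3$ and $Z_{\geq4}\preceq CZ^4$. Finally, for $m\geq8$ and $r\le4$ we have $\binom{m_{jl}-\delta_{il}}{r}\geq(m/2)^r/r!$. So for $k\le4$, statement (ii) gives
\[
Y_{j,k}\succeq Y_{ij,k}\succeq\frac1{k!}\Big(\frac m2\sum_ly_{jl}\Big)^k\succeq\frac1{k!}\Big(\frac Z4\Big)^k .
\]
This proves (iii).
\end{proof}

\subsection{Accounting for the crowded shapes}

\begin{prop}\label{prop:ab}
We have $F^a\preceq F^b$.
\end{prop}
\begin{proof}
Take $w=a$. If $\beta$ is crowded at $v$, then
\[
1\le\beta_v\le3\binom{\beta_v}3+2\sum_{p\sim v}\binom{\beta_v}2\binom{\beta_p}2 .
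\]
By \eqref{eq:framing} and Lemma \ref{lem:moments}, each of $E_{ij}$ and $E_j$ is therefore bounded by
\[
Cx_j^2\Big(x_j+\sum_{p\sim v}x_p^2\Big)(1+Z)\ \preceq\ Cx_j^2\Big(\frac Zm+\frac{RZ^2}m\Big)(1+Z)\ \preceq\ \frac Cm\,x_j^2Z .
\]
By Lemma \ref{lem:small}, a crowded shape with $a(\beta)\neq0$ has $|\beta|\geq6$, and one with $a(\beta^v)\neq0$ has $|\beta|\geq5$. So in the last bound we may replace $Z$ by $Z_{\geq4}$ for $E_j$, and by $Z_{\geq3}$ for $E_{ij}$. For large $m$, Lemma \ref{lem:Z}(iii) then gives
\[
E_{ij}\preceq\tfrac12x_j^2Y_{ij,3},\qquad E_j\preceq x_j^2Y_{j,4}.
\]
Since $b_4-a_4=\frac12$, equations \eqref{eq:B} and \eqref{eq:F} show that the series formed with $w=a$ satisfy
\begin{equation}\label{eq:sub}
B_{ij}\preceq1+y_{ij}+x_j^2\sum_nb_{n+1}Y_{ij,n},\qquad
\theta_jF^w\preceq u_j+2x_j^2\sum_nb_nY_{j,n}.
\end{equation}
The series formed with $w=b$ satisfy \eqref{eq:sub} with equality.

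By \eqref{eq:uy}, the right sides of \eqref{eq:sub} are fixed polynomials with nonnegative coefficients in the $x_l$ and the $B_{kl}$. Each of their nonconstant monomials is divisible by some $x_l$. So the first inequality shows, by induction on the degree, that each $B_{ij}$ formed with $a$ is bounded by the one formed with $b$. The second inequality then gives $\theta_jF^a\preceq\theta_jF^b$ for all $j$. As $F^a$ and $F^b$ have no constant term, the proposition follows.
\end{proof}

\subsection{An upper bound}
In the other direction, only a lower bound on the multiplicities is needed.

\begin{prop}\label{prop:upper}
If $m_{ij}\geq m\geq3$ for all $i,j$, then $TM_Q(\dd)\le\left(\frac m{m-2}\right)^{|\dd|-1}A_Q(\dd,1)$ for all $\dd\neq0$.
\end{prop}
\begin{proof}
The structure quiver of a tree module has no nontrivial automorphism over $Q$. Indeed, such an automorphism cannot reverse an arrow, so it fixes a vertex. Then some fixed vertex $r$ has a neighbor which is moved, and $r$ has two branches that are isomorphic over $Q$. Replace each pair $(\xi,\xi')$ of corresponding basis vectors by $(\xi+\xi',\xi')$ if the two arrows leave $r$, and by $(\xi,\xi'-\xi)$ if they enter $r$. This splits off the second branch, contradicting indecomposability.

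Define power series $\ell_j$ and $f_j$ by
\[
\ell_j=x_j\exp\Big(\sum_lm_{jl}\ell_l\Big),\qquad f_j=x_j\prod_l(1+f_l)^{m_{jl}-1}.
\]
The series $\ell_j$ counts trees over $Q$ with a root over $j$, each weighted by the reciprocal of its number of automorphisms. So $\theta_jF^t\preceq\ell_j$. For $w=a$, equation \eqref{eq:uy} and induction on the degree give $f_j\preceq y_{ij}$ for all $i,j$. So $f_j\preceq\theta_jF^a$.

It remains to compare $\ell_j$ with $f_j$. Put $\theta=\sum_l\theta_l$ and $h=f_j/(1+f_j)$. All the series $f_j/(1+f_l)$ have nonnegative coefficients, so differentiating the equation for $f_j$ gives $\theta f_j\succeq(m-1)h\,\theta f_j$. Hence
\[
\tfrac12\theta(f_j^2)=\sum_{k\geq1}h^k\,\theta f_j\preceq\frac{\theta f_j}{m-2},
\]
that is, $f_j^2\preceq\varepsilon f_j$ with $\varepsilon=2/(m-2)$. Let $\kappa=(m-2)/(m-1)$ and $\mu=1+\varepsilon=m/(m-2)$. Since $\kappa\varepsilon=2/(m-1)\le\log\mu$, we obtain
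\[
\exp(\kappa f_j)\preceq1+\frac{e^{\kappa\varepsilon}-1}{\varepsilon}f_j\preceq1+f_j .
\]
Also $m_{jl}/\mu\le\kappa(m_{jl}-1)$, because $m_{jl}\geq m$. Therefore
\[
\frac{x_j}\mu\exp\Big(\sum_lm_{jl}\frac{f_l}\mu\Big)\preceq\frac{f_j}\mu .
\]
Induction on the degree gives $\ell_j(x/\mu)\preceq f_j/\mu$. Thus $(\theta_jF^t)_{\dd}\le\mu^{|\dd|-1}(\theta_jF^a)_{\dd}$, and we conclude by choosing $j$ with $d_j>0$.
\end{proof}

\subsection{The ratio of $TM_Q(\dd)$ to $A_Q(\dd,1)$}
We can now assemble the main theorem. When all $m_{ij}\geq2$, every $\dd\neq0$ lies under a thin shape supported on a path, so $A_Q(\dd,1)>0$.

\begin{theorem}\label{thm:main}
For each $R\geq1$ there are $m_0,c>0$ such that the following holds for every $(m,R)$-dense quiver $Q$ with $m\geq m_0$. If $|\dd|\le5$ or all $d_i\le1$, then $TM_Q(\dd)=A_Q(\dd,1)$. Otherwise,
\[
1<\exp\left(\frac cm\sum_i\frac{d_i(d_i-1)}{|\dd|}\right)\le\frac{TM_Q(\dd)}{A_Q(\dd,1)}\le\left(\frac m{m-2}\right)^{|\dd|-1}.
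\]
\end{theorem}
\begin{proof}
If all $d_i\le1$, every shape over $\dd$ is thin. If $|\dd|\le5$, then $t(\beta)=a(\beta)$ for every shape over $\dd$, by Lemmas \ref{lem:star} and \ref{lem:small}. In both cases equality follows from \eqref{eq:cover}. The upper bound is Proposition \ref{prop:upper}.

For the lower bound, let $|\dd|\geq6$, take $w=b$, and write $F=F^b$. Let $\bar\nu$ be the mean of $\nu(\beta)$ over the $G$-orbits of shapes above $\dd$, weighted by $b$. By \eqref{eq:tb}, Jensen's inequality and Proposition \ref{prop:ab},
\begin{equation}\label{eq:jensen}
TM_Q(\dd)\geq\left(\tfrac{12}{11}\right)^{\bar\nu}F_{\dd}\geq\left(\tfrac{12}{11}\right)^{\bar\nu}A_Q(\dd,1).
\end{equation}
Marking one of the vertices counted by $\nu$, and cutting at its four neighbors, gives
\begin{equation}\label{eq:nu}
\bar\nu\,F_{\dd}=b_4\sum_j\big(x_j^2Y_{j,4}\big)_{\dd}.
\end{equation}
By \eqref{eq:F}, \eqref{eq:exp} and Lemma \ref{lem:Z},
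\[
\theta_jF\preceq x_j\exp(RZ)+2x_j^2\exp(3RZ)\preceq x_j(1+CZ),\qquad Z\preceq2m\sum_lu_l\preceq2m\sum_l\theta_lF .
\]
Suppose $d_j\geq2$. Applying the first of these inequalities, then the second, then the first again, we get
\[
d_j(d_j-1)F_{\dd}\le C(d_j-1)Z_{\dd-\one_j}\le Cm|\dd|\,(d_j-1)F_{\dd-\one_j}\le Cm|\dd|\,Z_{\dd-2\cdot\one_j}.
\]
Since $|\dd|-2\geq4$, Lemma \ref{lem:Z}(iii) bounds the last term by $Cm|\dd|\,(x_j^2Y_{j,4})_{\dd}$. Summing over $j$ and using \eqref{eq:nu} gives
\[
\bar\nu\geq\frac1{Cm|\dd|}\sum_jd_j(d_j-1).
\]
Together with \eqref{eq:jensen}, this completes the proof.
\end{proof}

Taking $Q=S_g$, $m=2g$ and $R=1$, we obtain the following.

\begin{corollary}\label{cor:loops}
There are absolute constants $g_0,c>0$ such that
\[
e^{cd/g}\le\frac{TM_{S_g}(d)}{A_{S_g}(d,1)}\le\left(\frac g{g-1}\right)^{d-1}\qquad\text{for all }g\geq g_0\text{ and }d\geq6 .
\]
In particular, if $g\to\infty$ and $d=d(g)$, then the ratio tends to $1$ if and only if $d/g\to0$.
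\end{corollary}

\begin{corollary}
Fix $n$, and consider the $(M+1)^{n^2}$ quivers on $\{1,\dots,n\}$ with at most $M$ arrows from $i$ to $j$ for each ordered pair $(i,j)$. The proportion of these which satisfy \eqref{eq:question} for every $\dd$ tends to $1$ as $M\to\infty$.
\end{corollary}
\begin{proof}
Fix $0<\varepsilon<1$. Outside a proportion of at most $n^2(\varepsilon+1/M)$, every ordered pair has at least $\varepsilon M$ arrows. Such a quiver is $(2\varepsilon M,1/\varepsilon)$-dense, so Theorem \ref{thm:main} applies to it for large $M$. Now let $\varepsilon\to0$.
\end{proof}

\section{Examples and Questions}

\subsection{The first term that differs}
For fixed $d$, the discrepancy between the two polynomials in Kinser's theorem can be located exactly.

\begin{prop}
For $d\geq6$, the polynomial $TM_{S_g}(d)-A_{S_g}(d,1)$ has degree $d-2$ in $g$. In the basis of binomial coefficients, its leading term is
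\[
2^{d-2}\sum_{n=4}^{d-2}\left(3\cdot2^{n-2}-1-\binom{n+1}2\right)\binom{d-3}{n-1}(d-2)^{d-2-n}\ \binom g{d-2}.
\]
\end{prop}
\begin{proof}
By \eqref{eq:cover}, the difference is the sum of $t(\beta)-a(\beta)$ over the $G$-orbits of shapes with $|\beta|=d$. The number of orbits of subquivers isomorphic to a given tree quiver with $r$ vertices is a polynomial in $g$ of degree $r-1$ \cite[\S3.2]{Kin}. Thin shapes contribute zero. So only shapes with $d-1$ vertices in their support contribute in degree $d-2$. Such a shape has a single entry $2$, and contributes $t_n-a_n$ if that vertex has $n$ neighbors.

Give this vertex the label $1$, and label the other vertices in any of the $(d-2)!$ possible ways. By the Pr\"ufer code, there are $\binom{d-3}{n-1}(d-2)^{d-2-n}$ trees on $d-1$ labeled vertices in which vertex $1$ has degree $n$. Modulo $G$, each has $(2g)^{d-2}+O(g^{d-3})$ embeddings in the $2g$-regular tree underlying the cover. The formula follows from Lemma \ref{lem:star}, which also shows that each summand is positive.
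\end{proof}

The first coefficients are as follows. The value for $d=6$ agrees with the computation in \cite[\S4.1]{Kin}.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $6$ & $7$ & $8$\\
\hline
coefficient of $\binom g{d-2}$ & $16$ & $896$ & $40064$\\
\hline
\end{tabular}
\end{center}

\subsection{Small entries}
When the entries of $\dd$ are at most $2$, the comparison can be made one shape at a time, with no hypothesis on the quiver.

\begin{prop}
Inequality \eqref{eq:question} holds for every quiver $Q$ and every $\dd$ with all $d_i\le2$.
\end{prop}
\begin{proof}
We may assume that $Q$ is connected. By \eqref{eq:cover}, it suffices to prove $t(\beta)\geq a(\beta)$ for a shape with entries at most $2$. In an indecomposable, each arrow of the support has rank $1$ or $2$. Fix the set of arrows of rank $2$. Call a connected component of the graph formed by these arrows and the vertices of dimension $2$ a \keyw{node}, and identify the planes in a node by means of its arrows. Each arrow of rank $1$ marks a line in each node that it meets.

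Since the support is a tree, the isomorphism classes with these ranks correspond to choices of a configuration of lines at each node, up to $PGL_2$. If every node has at least three distinct lines, all endomorphisms are scalar. If some node has fewer, it has a nontrivial idempotent preserving its lines, and this extends by $0$ or $1$ over each branch. So the contribution to $a(\beta)$ is $\prod a_n$, the product over the nodes, where $n$ is the number of arrows of rank $1$ at the node. We may assume that each $n\geq3$.

Choose a root of the support. At each node, at least $n-1$ of these arrows lie on the side away from the root. Choose a configuration with exactly three distinct lines, one of which is marked only once, and by such an arrow. Counting as in Lemma \ref{lem:star}, the number of choices is at least
\[
(n-1)(2^{n-2}-1)-\binom{n-1}2=a_n+2^{n-1}-1-\binom n2\geq a_n .
\]
Take basis vectors on the other two lines. No arrow is selected by both of its ends. So every arrow of rank $1$ has one nonzero entry, except for one arrow per node, which has two. The total number of nonzero entries is $|\beta|-1$, so all these indecomposables are tree modules.
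\end{proof}

\subsection{Questions}
For $g=1$ both counts equal $1$ in every dimension. Corollary \ref{cor:loops} therefore leaves finitely many loop quivers undecided.

\begin{question}
Is $TM_{S_g}(d)>A_{S_g}(d,1)$ for all $g\geq2$ and $d\geq6$?
\end{question}

The lower bound on the multiplicities $m_{ij}$ with $i\neq j$ was used in Lemma \ref{lem:Z}. It guarantees that a $\widetilde D_4$ surplus is available at the very vertex where a shape is crowded. Without it, the surplus would have to be found elsewhere in the tree.

\begin{question}
Does every quiver satisfy \eqref{eq:question} for all $\dd$ after sufficiently many loops have been added at each vertex?
\end{question}

\begin{thebibliography}{HLRV13}

\bibitem[CBV04]{CBVdB}
W.~Crawley-Boevey and M.~Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, with an appendix by H.~Nakajima, Invent. Math. \textbf{155} (2004), 537--559.

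\bibitem[FW18]{FW}
H.~Franzen and T.~Weist, \emph{The value of the Kac polynomial at one}, Q. J. Math. \textbf{69} (2018); arXiv:1608.03419.

\bibitem[HLRV13]{HLRV}
T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. (2) \textbf{177} (2013), 1147--1168.

\bibitem[HRV09]{HRV}
G.~T.~Helleloid and F.~Rodriguez-Villegas, \emph{Counting quiver representations over finite fields via graph enumeration}, J. Algebra \textbf{322} (2009); arXiv:0810.2127.

\bibitem[Kac83]{Kac}
V.~G.~Kac, \emph{Root systems, representations of quivers and invariant theory}, Invariant theory (Montecatini, 1982), Lecture Notes in Math. 996, Springer, 1983, 74--108.

\bibitem[Kin13]{Kin}
R.~Kinser, \emph{Tree modules and counting polynomials}, Algebr. Represent. Theory \textbf{16} (2013); arXiv:1112.4782.

\bibitem[KW19]{KW}
R.~Kinser and T.~Weist, \emph{Tree normal forms for quiver representations}, Doc. Math. \textbf{24} (2019); arXiv:1810.04977.

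\bibitem[MN18]{MN}
K.~McGerty and T.~Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. \textbf{212} (2018), 161--187.

\bibitem[Nak94]{Nak94}
H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem[Nak01]{Nak01}
H.~Nakajima, \emph{Quiver varieties and tensor products}, Invent. Math. \textbf{146} (2001), 399--449.

\bibitem[Rei05]{Rei}
M.~Reineke, \emph{Cohomology of noncommutative Hilbert schemes}, Algebr. Represent. Theory \textbf{8} (2005), 541--561.

\bibitem[Rin98]{Rin}
C.~M.~Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. \textbf{275/276} (1998), 471--493.

\end{thebibliography}

\end{document}
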